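\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Co}{\mathbf{C}}
\newcommand{\J}{J_{\lambda,\Co}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Ric}{Ric}

\title[Capillary energy in Cartan--Hadamard manifolds]{The capillary isoperimetric inequality outside convex sets in Cartan--Hadamard three-manifolds, for every contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

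\begin{abstract}
We prove that a drop lying outside a convex set in a three-dimensional Cartan--Hadamard manifold has at least the capillary energy of the Euclidean spherical cap of equal volume resting on a plane. The result holds for every contact angle $\theta\in(0,\pi)$, with no assumption on the regularity of the convex set or on the topology of the drop. It extends to convex cylinders in the product of such a manifold with a Euclidean space of any dimension. For flat metrics this is the inequality of Fusco, Julin, Morini and Pratelli, and for $\theta=\pi/2$ in dimension three it is that of Choe and Ritor\'e. The main part of the proof concerns wetting drops, $\theta<\pi/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal M$ be an $N$-dimensional Cartan--Hadamard manifold, that is, a complete simply connected smooth Riemannian manifold with nonpositive sectional curvature. Let $\Co\subset\mathcal M$ be closed and convex, with nonempty interior. For $\lambda=\cos\theta\in(-1,1)$, the capillary energy of a set of finite perimeter $E\subset\mathcal M\setminus\Co$ is
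\[
\J(E):=P(E;\mathcal M\setminus\Co)-\lambda\,\Ha^{N-1}(\pa^*E\cap\pa\Co),
\]
where $\pa^*E$ denotes the reduced boundary, see \cite{Maggi}. The two terms measure the free surface of the drop $E$ and the region that it wets, and $\theta\in(0,\pi)$ is the contact angle at equilibrium. We ask whether, at fixed volume, a curved ambient space or a curved obstacle can give less energy than a half-space of $\R^N$.

In $\R^N$ the answer is known to be negative. This was shown by Choe, Ghomi and Ritor\'e \cite{CGR} for $\lambda=0$. Fusco, Julin and Morini \cite{FJM} treated all $\lambda$ for cylinders over planar convex sets. Together with Pratelli \cite{FJMP} they then settled the case of arbitrary convex sets, including the equality case. An anisotropic version has recently been obtained by Anastasi, Julin and Morini \cite{AJM}. These proofs compare slopes or normals at different points, and so they use the linear structure of $\R^N$.

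In nonpositive curvature and without an obstacle, the question is the Cartan--Hadamard conjecture. It was proved by Kleiner \cite{Kleiner} for $N=3$; for the recent solutions in higher dimensions see \cite{CGW,OAI}. Choe and Ritor\'e \cite{CR} proved the inequality outside convex sets for $N=3$ and $\lambda=0$. Here we obtain it for every $\lambda$.

Let $B^\lambda=\{x\in\R^N:\ |x|<1,\ x_N>\lambda\}$. Its capillary energy on the half-space $\{x_N\le\lambda\}$ is $N|B^\lambda|$. Our main result reads as follows.

\begin{theorem}\label{thm1}
Let $M$ be a three-dimensional Cartan--Hadamard manifold and let $\mathcal C\subset M$ be a closed convex set with nonempty interior. Let $N\ge3$, $\mathcal M=M\times\R^{N-3}$ and $\Co=\mathcal C\times\R^{N-3}$. Then for every $\lambda\in(-1,1)$ and every set $E\subset\mathcal M\setminus\Co$ of finite perimeter and finite volume,
\begin{equation}\label{main}
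\J(E)\ge N\,|B^\lambda|^{\frac1N}\,|E|^{\frac{N-1}N}.
\end{equation}
\end{theorem}

The constant is optimal, since Euclidean caps give equality. For $M=\R^3$ the theorem contains the inequality of \cite{FJM} in all dimensions $N\ge3$, and that of \cite{FJMP} in dimension three. For $\lambda<0$ and $N=3$ we prove a stronger statement, in which the drop may penetrate the obstacle, see Proposition~\ref{prop:relaxed}.

We do not characterize the equality case. We expect \eqref{main} to hold in every Cartan--Hadamard manifold, but our argument needs the free surface to be two-dimensional, and for $N\geq4$ it gives only the products above.

\subsection{Overview of the proof}
The case $N>3$ follows from $N=3$ by slicing, so let $N=3$. If \eqref{main} fails, we minimize the deficit with respect to the drop, the contact angle and, for $\lambda>0$, the parallel bodies of the obstacle. Passing to a minimizer goes back to \cite{Kleiner}, and letting the parameters of the problem compete is in the spirit of Lawlor's unification \cite{Lawlor}. After scaling, the free surface $\Sigma$ of the minimizer has mean curvature $|H|\le2$ and area
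\[
|\Sigma|<2\pi(1-\lambda).
\]
The right-hand side is the area of the curved part of $\pa B^\lambda$, and we must show that this strict inequality is impossible.

For $\lambda<0$ this follows from a Li--Yau type inequality \cite{LY,Simon}, because the wetted region carries a positive weight. Related arguments appear in \cite{CR} for $\lambda=0$ and in \cite{WXZ} for Euclidean capillary surfaces. For $\lambda>0$ the weight is negative, and the Hessian comparison theorem has the wrong sign on the wetted region. We therefore work on $\Sigma$ alone, and use an extra piece of information which comes from varying the obstacle:
\[
|\pa\Sigma|<2\pi\sin\theta .
\]
We then distinguish two ranges.

If $\lambda\ge7/25$, we solve a nonlinear Neumann problem on $\Sigma$ and apply the ABP method of Cabr\'e \cite{Cabre}, in the form given to it by Brendle \cite{Brendle} for submanifolds. The obstacle enters only through its distance function, which is a barrier for the Neumann problem. Affine supporting functions are not available, and we replace them by a convex envelope and a Gauss--Bonnet formula, namely the integral of a Thom form \cite{MQ}. The ABP method with Thom forms and convex envelopes is developed in \cite{Thom}; see also \cite{Hyp} for submanifolds of hyperbolic space. The Appendix contains a complete proof of the estimate that we need.

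If $0<\lambda<7/25$, the result for $\lambda=-1/3$ shows that one component of $\pa\Sigma$ is long. We glue $\Co\times[0,T]$ to $M$ along $\Co$ and test the first variation of $\Sigma$ with the logarithm of the distance from a pole in the added piece. In the Euclidean model this pole corresponds to the south pole of the sphere, which is hidden inside the obstacle. By Wirtinger's inequality the long component alone forces $|\Sigma|\ge2\pi(1-\lambda)$, once a correction far from the pole has made the other components harmless.

\section{The variational approach for the capillary energy}

Until the last step of the proof of Theorem~\ref{thm1} we take $N=3$, so that $\Co\subset M$. We set
\[
\beta(\lambda):=|B^\lambda|=\frac\pi3(1-\lambda)^2(2+\lambda),\qquad \lambda\in[-1,1],
\]
and note that
\begin{equation}\label{beta}
\beta'(\lambda)=-\pi(1-\lambda^2),\qquad 3\beta(\lambda)=2\pi(1-\lambda)-\lambda\pi(1-\lambda^2).
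\end{equation}
Kleiner's theorem \cite{Kleiner} states that $P(E)\ge3\beta(-1)^{1/3}|E|^{2/3}$ for bounded sets of finite perimeter in $M$.

We use the following standard facts, see \cite{BH}. The distance $d$ is convex on $M\times M$. If $r=d(\cdot,y)$, then $\nabla^2(r^2/2)\ge \mathrm{Id}$. The map $\exp_y^{-1}$ and the nearest point projection onto $\Co$ are $1$-Lipschitz. The function
\[
h:=\dist(\cdot,\Co)
\]
is convex.

We call a convex set \emph{regular} if it is compact, with nonempty interior and smooth boundary, and we denote its outer normal by $\nu_\Co$. In this case $h$ is smooth on $M\setminus\operatorname{int}\Co$ and the sets $\Co_t:=\{h\le t\}$ are regular. Every compact convex set is a Hausdorff limit of regular convex sets containing it. To see this, smooth the strictly convex function $h+\e\, d(\cdot,y)^2$ as in \cite{GW} and take sublevel sets.

If $\Co$ is regular and $E\subset M\setminus\Co$ is bounded, with outer normal $\nu$, the divergence theorem gives
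\begin{equation}\label{wet}
\Ha^2(\pa^*E\cap\pa\Co)=\int_{\pa^*E\setminus\Co}\nu\cdot\nabla h\,d\Ha^2-\int_E\Delta h\le P(E;M\setminus\Co).
\end{equation}
Applying this with a ball $B$ as the obstacle, we see that $P(F\cap B)\le P(F)$ for every bounded set $F$.

Finally, let $r=d(\cdot,y)$ and $X_\e:=r\nabla r/(\e^2+r^2)$. The divergence of $X_\e$ along a plane with unit normal $\nu$ satisfies
\begin{equation}\label{LY}
\Div_\tau X_\e\ge\frac{2\e^2}{(\e^2+r^2)^2}+2(X_\e\cdot\nu)^2 .
\end{equation}
If $\Sigma$ is a closed surface with $|H|\le2$, where $H=\Div_\tau\nu$, then
\[
\int_\Sigma\Div_\tau X_\e\le\int_\Sigma2|X_\e\cdot\nu|\le\int_\Sigma\Big(2(X_\e\cdot\nu)^2+\frac12\Big).
\]
Choosing $y\in\Sigma$ and letting $\e\to0$, we recover the well-known bound
\begin{equation}\label{closed}
|\Sigma|\ge4\pi .
\end{equation}

\subsection{Penetrable obstacles}
The next result contains the case $\lambda\le0$ of the theorem. We will also need it for small positive $\lambda$.

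\begin{proposition}\label{prop:relaxed}
Let $\Co\subset M$ be compact and convex and let $\mu\in[0,1]$. Every bounded set of finite perimeter $F\subset M$ satisfies
\begin{equation}\label{relaxed}
P(F;M\setminus\Co)+\mu P(F;\Co)\ge3\beta(-\mu)^{1/3}|F\setminus\Co|^{2/3}.
\end{equation}
\end{proposition}

\begin{proof}
Enlarging $\Co$ does not increase the left-hand side, so we may assume that $\Co$ is regular. Suppose that \eqref{relaxed} fails for some $F_0$ and $\mu_0$. By continuity we may take $\mu_0>0$.

\smallskip\noindent\textbf{Step 1.}
Fix $\chi\in C_c^\infty(M;[0,1])$ equal to $1$ on $F_0$. Set $V(F):=\int_{F\setminus\Co}\chi$ and
\[
\Phi(F,\mu):=\mu P(F)+(1-\mu)P(F;M\setminus\Co)-3\beta(-\mu)^{1/3}V(F)^{2/3}.
\]
We minimize $\Phi$ over bounded sets $F$ and $\mu\in[\mu_0,1]$. Competitors may be intersected with a fixed large ball, so a minimizer $(F,\mu)$ exists by compactness and lower semicontinuity. The minimum is negative. Hence $V(F)>0$, and $\mu<1$ by Kleiner's theorem.

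We multiply the metric by a constant so that $V(F)=\beta(-\mu)$. The condition $\pa_\mu\Phi\ge0$ then reads $P(F;\Co)\ge\pi(1-\mu^2)$. Let $\Sigma:=\pa^*F\setminus\Co$. From $\Phi<0$ and \eqref{beta} we get
\begin{equation}\label{smallarea}
|\Sigma|<2\pi(1+\mu).
\end{equation}

\smallskip\noindent\textbf{Step 2.}
Let $m$ be the perimeter measure of $F$, multiplied by $\mu$ on $\Co$. Let $X$ be a smooth vector field with $X\cdot\nu_\Co\ge0$ on $\pa\Co$, and let $F_t$, $t\ge0$, be the image of $F$ under the flow of $-X$. Points of $\Co$ stay in $\Co$, so the weight does not increase along trajectories. Thus the weighted perimeter of $F_t$ is at most $m(M)-t\int\Div_\tau X\,dm+o(t)$. For the same reason, by dominated convergence,
\[
V(F_t)-V(F)=-\int_0^t\int_{\pa^*F_s\setminus\Co}\chi\,X\cdot\nu\,d\Ha^2ds=-t\int_\Sigma\chi\,X\cdot\nu+o(t).
\]
Minimality therefore gives
\begin{equation}\label{firstvar}
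\int\Div_\tau X\,dm\le2\int_\Sigma|X\cdot\nu| .
\end{equation}

If $\overline\Sigma\cap\Co=\emptyset$, we may cut $X$ off near $\Co$. The proof of \eqref{closed} then yields $|\Sigma|\ge4\pi$, contrary to \eqref{smallarea}. So there is $y\in\overline\Sigma\cap\pa\Co$. By convexity, the field $X_\e$ centered at $y$ is allowed in \eqref{firstvar}. Using \eqref{LY} with $2|a|\le2a^2+\frac12$, and then with $2|a|\le a^2+1$ and $\e\to0$, we obtain
\begin{equation}\label{mono}
\int\frac{2\e^2}{(\e^2+r^2)^2}\,dm\le\frac{|\Sigma|}2,\qquad\int\frac{(\nabla r\cdot\nu)^2}{r^2}\,dm\le|\Sigma| .
\end{equation}

\smallskip\noindent\textbf{Step 3.}
We claim that both $F$ and its complement occupy a volume at least $cr^3$ in $B_r(y)\setminus\Co$, for small $r$. Let $D:=(F\cap B_r(y))\setminus\Co$ and $v(r):=|D|$, which is positive because $y\in\overline\Sigma$. For a.e.\ $r$ we have $P(D;M\setminus\Co)=P(F;B_r(y)\setminus\Co)+v'(r)$. Also $P(D;\Co)\le P(D;M\setminus\Co)$ by \eqref{wet}. Comparing $F$ with $F\setminus D$, we find a constant $\Lambda$ such that
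\[
(1-\mu)P(D;M\setminus\Co)\le2v'(r)+\Lambda v(r).
\]
Since $2P(D;M\setminus\Co)\ge P(D)\ge v^{2/3}$, we get $v'\ge cv^{2/3}$ for small $r$, and so $v(r)\ge cr^3$. The complement is treated by adding the corresponding set to $F$.

\smallskip\noindent\textbf{Step 4.}
We dilate by $1/\e$ in normal coordinates at $y$. The sets $M\setminus\Co$ converge to an open half-space $U\subset\R^3$. By the first bound in \eqref{mono}, a subsequence of the dilations of $F$ converges in $L^1_{loc}$ to a set $F_\infty$ of locally finite perimeter. By the second bound, $F_\infty$ is a cone. It locally minimizes the perimeter in $U$, and $\pa F_\infty\cap U\neq\emptyset$ by Step 3. By interior regularity \cite{Maggi}, $\pa F_\infty\cap U$ is a smooth minimal cone. Hence it meets $\mathbb S^2$ in one or more disjoint open great semicircles.

Let $\ell$ be the length of $\pa^*F_\infty\cap\mathbb S^2$, counted with weight $1$ in $U$ and weight $\mu$ outside $U$. If there are at least two semicircles, then $\ell\ge2\pi$. Suppose that there is only one, with endpoints $\pm e$. For a.e.\ $t\in(-1,1)$ the circle $\mathbb S^2\cap\{x\cdot e=t\}$ meets $\pa^*F_\infty$ an even number of times, and exactly once in $U$. By the coarea formula the length outside $U$ is at least $\pi$.

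In both cases $\ell\ge\pi(1+\mu)$. Lower semicontinuity and \eqref{mono} now give
\[
\frac{|\Sigma|}2\ge\ell\int_0^\infty\frac{2r\,dr}{(1+r^2)^2}=\ell\ge\pi(1+\mu),
\]
which contradicts \eqref{smallarea}.
\end{proof}

\subsection{The extremal wetting drop}
From now on $\lambda=\cos\theta$ with $0<\theta<\pi/2$.

\begin{definition}
Let $\Co$ be regular. A smooth compact embedded oriented surface $\Sigma\subset M\setminus\operatorname{int}\Co$ is \emph{$\theta$-admissible} if $\pa\Sigma=\Sigma\cap\Co$, its mean curvature satisfies $|H|\le2$, and its outer unit conormal $\eta$ satisfies $\eta\cdot\nu_\Co=-\sin\theta$ on $\pa\Sigma$.
\end{definition}

\begin{proposition}\label{prop:extremal}
Assume that \eqref{main} fails in $M$ for some bounded set, some compact convex obstacle and some coefficient in $(0,1)$. Then, after multiplying the metric by a constant, there exist $\rho,\lambda\in(0,1)$, a regular convex set $\Co$ and a bounded open set $E\subset M\setminus\Co$ such that $\Sigma:=\overline{\pa E\setminus\Co}$ is $\theta$-admissible and
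\begin{equation}\label{extremal}
|E|\ge\rho\,\beta(\lambda),\qquad|\Sigma|<2\pi\rho\,(1-\lambda),\qquad|\pa\Sigma|\le2\pi\rho\sin\theta .
\end{equation}
\end{proposition}

\begin{proof}
Let $E_0$, $\Co$, $\lambda_0$ violate \eqref{main}. Let $\Co^j\supset\Co$ be regular convex sets converging to $\Co$. Then
\[
J_{\lambda_0,\Co^j}(E_0\setminus\Co^j)=(1+\lambda_0)P(E_0;M\setminus\Co^j)-\lambda_0P(E_0\setminus\Co^j),
\]
and by lower semicontinuity of the perimeter the upper limit is at most $J_{\lambda_0,\Co}(E_0)$. So we may assume that $\Co$ is regular.

Fix $\chi\in C_c^\infty(M;[0,1])$ equal to $1$ on $E_0$, and $t_0$ such that $\operatorname{supp}\chi\subset\Co_{t_0}$. Set $V(E):=\int_E\chi$ and
\[
\Phi(E,\lambda,t):=J_{\lambda,\Co_t}(E)-3\big(\rho\beta(\lambda)\big)^{1/3}V(E)^{2/3},
\]
where $\rho<1$ is chosen so that $\Phi(E_0,\lambda_0,0)<0$. We minimize $\Phi$ over $\lambda\in[0,1]$, $t\in[0,t_0]$ and bounded sets $E\subset M\setminus\Co_t$, which may again be confined to a large ball.

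By \eqref{wet} we have $J_{\lambda,\Co_t}(E)\ge(1-\lambda)P(E;M\setminus\Co_t)\ge\frac{1-\lambda}{2}P(E)$. Since $V$ is bounded and $\beta(1)=0$, along a minimizing sequence $\lambda$ stays away from $1$ and the perimeters are bounded. Again by \eqref{wet},
\begin{equation}\label{aniso}
J_{\lambda,\Co_t}(E)=\int_{\pa^*E\setminus\Co_t}(1-\lambda\,\nu\cdot\nabla h)\,d\Ha^2+\lambda\int_E\Delta h .
\end{equation}
This expression is jointly lower semicontinuous, by Reshetnyak's theorem applied on the open sets $\{h>t+\e\}$. Hence there is a minimizer $(E,\lambda,t)$, and $\lambda<1$. As the minimum is negative, $V(E)>0$ and $t<t_0$. Moreover $\lambda>0$ by Proposition~\ref{prop:relaxed} with $\mu=0$. We rename $\Co_t$ as $\Co$ and scale the metric so that $V(E)=\rho\beta(\lambda)$. This gives the first inequality in \eqref{extremal}.

The set $E$ minimizes the elliptic surface integral in \eqref{aniso} up to an error bounded by a constant times the volume of the symmetric difference. De Philippis and Maggi \cite{DM1,DM2} proved that, in dimension three, the closure of the free surface of such an almost-minimizer is a $C^{1,1/2}$ surface with boundary. It meets $\pa\Co$ exactly along its boundary, and it satisfies Young's law there, which in our case is $\nu\cdot\nu_\Co=\lambda$. The Euler--Lagrange equation is $H=2\chi$. By elliptic regularity $\Sigma$ is smooth up to the boundary, and so it is $\theta$-admissible.

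Let $\Gamma$ be the wetted region. The condition $\pa_\lambda\Phi=0$ gives $|\Gamma|=\rho\pi\sin^2\theta$. Then $\Phi<0$ and \eqref{beta} give the second inequality in \eqref{extremal}.

It remains to compare $E$ with $E\setminus\Co_\tau$, a drop outside $\Co_\tau$, as $\tau\to0^+$. Write $L=|\pa\Sigma|$. Up to errors $o(\tau)$, the free area decreases by $\tau L/\sin\theta$, and $V$ decreases by at most $\tau|\Gamma|$. The projection of the new wetted region onto $\pa\Co$ has area $|\Gamma|-\tau L\cot\theta+o(\tau)$, and the projection does not increase area. Minimality yields
\[
0\le-\frac L{\sin\theta}+\lambda L\cot\theta+2|\Gamma|=2|\Gamma|-L\sin\theta ,
\]
which is the third inequality in \eqref{extremal}.
\end{proof}

\section{The isoperimetric inequality for wetting drops}

In this section we show that \eqref{extremal} cannot hold, and then we prove Theorem~\ref{thm1}.

\subsection{The Neumann problem}
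We need the following ABP estimate. Its proof is postponed to the Appendix.

\begin{lemma}\label{lem:ABP}
Let $\Sigma\subset M$ be a smooth compact embedded oriented surface. Let $s\in(0,1]$ and let $u\in C^2(\Sigma)$ satisfy $\pa_\eta u\ge s$ on $\pa\Sigma$. If $\sigma:[0,\infty)\to[0,\infty)$ is lower semicontinuous and vanishes on $[s^2,\infty)$, then
\[
\int_{\R^3}\sigma(|\xi|^2)\,d\xi\le\int_\Sigma\int_\R\sigma\big(|\nabla_\Sigma u|^2+y^2\big)\Big(\frac{\Delta_\Sigma u+yH}2\Big)_+^2\,dy\,d\Ha^2 .
\]
\end{lemma}

\begin{proposition}\label{prop:small}
Let $7/25\le\lambda<1$ and let $\Sigma\ne\emptyset$ be $\theta$-admissible. If $|\pa\Sigma|<2\pi\sin\theta$, then $|\Sigma|\ge2\pi(1-\lambda)$.
\end{proposition}

\begin{proof}
Suppose that $|\Sigma|<2\pi(1-\lambda)$. Passing to a component and recalling \eqref{closed}, we may assume that $\Sigma$ is connected and that $L:=|\pa\Sigma|>0$.

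\smallskip\noindent\textbf{Step 1.}
We look for $u\in C^2(\Sigma)$ and $s,t\in(0,1]$, with $\max\{s,t\}=1$, such that
\begin{equation}\label{neumann}
\begin{cases}\Delta_\Sigma u=2b&\text{in }\Sigma,\\ \pa_\eta u=s&\text{on }\pa\Sigma,\end{cases}
\qquad b:=t\max\big\{c,\sqrt{1-s^2}\big\},\qquad c:=\sqrt{(1-|\nabla_\Sigma u|^2)_+}\, .
\end{equation}
Given $u\in C^1(\Sigma)$, let $(s,t)$ move along the segment from $(0,1)$ to $(1,1)$, and then along the segment from $(1,1)$ to $(1,0)$. The quantity $2\int_\Sigma b-sL$ goes from $2|\Sigma|$ to $-L$. It is strictly decreasing, except that it equals $-L$ on the whole second segment when $c\equiv0$. So it has a unique zero, which depends continuously on $u$.

For this choice of $(s,t)$, the linear problem $\Delta_\Sigma\tilde u=2b$, $\pa_\eta\tilde u=s$ has a unique solution with mean zero. Since $0\le b,s\le1$, this solution is bounded in $C^{1,1/2}(\Sigma)$ independently of $u$. By Schauder's theorem the map $u\mapsto\tilde u$ has a fixed point. For the fixed point $b$ is H\"older continuous, so $u\in C^2(\Sigma)$.

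\smallskip\noindent\textbf{Step 2.}
We claim that $s\ge\sin\theta$. Since $h$ is convex, $|\nabla h|=1$ and $|H|\le2$, we have
\[
\Delta_\Sigma h\ge-2\sqrt{1-|\nabla_\Sigma h|^2}\quad\text{in }\Sigma,\qquad\pa_\eta h=-\sin\theta\quad\text{on }\pa\Sigma .
\]
If $s<\sin\theta$, then $t=1$, so $b\ge c$ and $b>0$. Choose $\e>0$ with $(1+\e)s<\sin\theta$. The function $w=(1+\e)u+h$ has $\pa_\eta w<0$, so it attains its maximum at an interior point. There $|\nabla_\Sigma u|\le|\nabla_\Sigma h|$, and hence $\Delta_\Sigma w\ge2(1+\e)b-2c>0$. This is impossible.

\smallskip\noindent\textbf{Step 3.}
Let $I:=\int_\Sigma c$. We claim that
\begin{equation}\label{key}
\pi s^2\le\Big(\frac{1+t}2\Big)^2I .
\end{equation}
For $\sqrt{1-s^2}<\tau<1$ we apply Lemma~\ref{lem:ABP} with
\[
\sigma(z):=\frac{\tau^3}{\pi(1-z)^2\sqrt{1-\tau^2-z}}\quad\text{if }z<1-\tau^2,\qquad\sigma(z):=0\quad\text{otherwise}.
\]
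The substitution $|\xi|=\sqrt{1-\tau^2}\,\sin\varphi$ gives
\[
\int_{\R^3}\sigma(|\xi|^2)\,d\xi=4\tau^3(1-\tau^2)\int_0^{\pi/2}\frac{\sin^2\varphi\,d\varphi}{(1-(1-\tau^2)\sin^2\varphi)^2}=\pi(1-\tau^2).
\]
On the other side of the inequality, only points with $c>\tau$ and $|y|<\varrho:=\sqrt{c^2-\tau^2}$ contribute. At these points $b=tc$. The function $y\mapsto(b+y)_+^2+(b-y)_+^2$ is even and convex, so the integral in $y$ does not decrease if we replace $H$ by $2$. Moreover, $(tc+y)_+\le\frac{1+t}2(c+y)$ for $|y|\le c$. Finally, setting $y=\varrho\sin\varphi$,
\[
\int_{-\varrho}^\varrho\sigma(1-c^2+y^2)(c+y)^2\,dy=\frac{\tau^3}\pi\int_{-\pi/2}^{\pi/2}\frac{d\varphi}{(c-\varrho\sin\varphi)^2}=\frac{\tau^3c}{(c^2-\varrho^2)^{3/2}}=c .
\]
Thus $\pi(1-\tau^2)\le(\frac{1+t}2)^2I$, and \eqref{key} follows as $\tau\to\sqrt{1-s^2}$.

\smallskip\noindent\textbf{Step 4.}
If $t=1$, then $I\le\int_\Sigma b=sL/2$. By \eqref{key} and Step 2 we get $L\ge2\pi s\ge2\pi\sin\theta$, contrary to the assumption.

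Hence $s=1$ and $t=L/(2I)<1$, and \eqref{key} becomes
\[
2\sqrt\pi\le\sqrt I+\frac L{2\sqrt I}.
\]
The right-hand side is increasing in $I$ for $I\ge L/2$. We know that $I\le|\Sigma|<4\pi\sin^2\frac\theta2$ and $L<4\pi\sin\frac\theta2\cos\frac\theta2$. Therefore
\[
1<\sin\frac\theta2+\frac12\cos\frac\theta2 .
\]
But $\lambda\ge7/25$ means that $\sin\frac\theta2\le\frac35$. In this range the right-hand side is increasing in $\theta$, so it is at most $\frac35+\frac25=1$. This contradiction ends the proof.
\end{proof}

\subsection{A pole below the obstacle}
We first recall a classical consequence of Wirtinger's inequality.

\begin{lemma}\label{lem:wirt}
Let $\gamma\subset\Co$ be a smooth closed curve of length $2\pi\delta$. There is $y\in\Co$ such that the mean value of $d(\cdot,y)^2$ on $\gamma$ is at most $\delta^2$. The geodesic cone over $\gamma$ with vertex $y$ lies in $\Co$ and has area at most $\pi\delta^2$.
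\end{lemma}

\begin{proof}
Let $y$ be the minimum point of $\int_\gamma d(\cdot,y)^2$. It lies in $\Co$, because the projection onto $\Co$ is $1$-Lipschitz. Parametrize $\gamma$ by arclength. The curve $\exp_y^{-1}\circ\gamma$ has mean zero and speed at most $1$, so the first claim is Wirtinger's inequality. The norm of a Jacobi field is convex, so the cone has area at most $\frac12\int_\gamma d(\cdot,y)\le\pi\delta^2$.
\end{proof}

\begin{proposition}\label{prop:large}
Let $0<\lambda\le7/25$ and let $\Sigma$ be $\theta$-admissible. Assume that a component $\gamma$ of $\pa\Sigma$ has length $2\pi\delta$ with $\delta\ge\frac23\tan\frac\theta2$. Then $|\Sigma|\ge2\pi(1-\lambda)$.
\end{proposition}

\begin{proof}
Let $y$ be given by Lemma~\ref{lem:wirt}. Set $d_y:=d(\cdot,y)$ and
\[
T:=\delta\cot\frac\theta2\ge\frac23,\qquad R:=\frac T\lambda\ge\frac{50}{21},\qquad k:=\frac\lambda{\sin^2\theta}\le\frac{175}{576}.
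\]
In particular
\begin{equation}\label{numbers}
2(R-k)>4.15>\sqrt{17}.
\end{equation}

\smallskip\noindent\textbf{Step 1.}
Let $r_0:=\sqrt{T^2+d_y^2}$ and
\[
r(x):=\min_{z\in\Co}\big(r_0(z)+d(z,x)\big),\qquad x\in M.
\]
This is the distance from the point $(y,T)$ in the space obtained by gluing $\Co\times[0,T]$ to $M$ along $\Co\times\{0\}$. Two CAT(0) spaces glued along a complete convex subset form a CAT(0) space, in which both are isometrically embedded \cite[Theorem II.11.1]{BH}. Hence $(r^2/2)''\ge1$ along unit speed geodesics of $M$. Outside $\Co$ the function $r$ is also locally semiconcave, being a minimum of a compact family of smooth functions. So $r\in C^{1,1}_{loc}(M\setminus\Co)$, and $|\nabla r|=1$ there.

The function $r_0$ is strictly convex, and $|\nabla r_0|=d_y/r_0<1$. Thus for $x\notin\operatorname{int}\Co$ the minimum point $z$ is unique, lies on $\pa\Co$ and depends continuously on $x$. It equals $x$ if $x\in\pa\Co$. For $x\notin\Co$, the first order condition shows that the geodesic from $z$ to $x$ has initial velocity
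\[
\nabla_{\pa\Co}r_0+\sqrt{1-|\nabla_{\pa\Co}r_0|^2}\;\nu_\Co .
\]
So $\nabla r$ extends continuously to $\pa\Co$, with this value. There its tangential part has length at most $d_y/r$ and its normal component is at least $T/r$. The part of $\eta$ tangent to $\pa\Co$ has length $\lambda$. Therefore
\begin{equation}\label{conormal}
r^2=T^2+d_y^2\quad\text{and}\quad\pa_\eta r\le\frac{\lambda d_y-T\sin\theta}r\qquad\text{on }\pa\Sigma .
\end{equation}

\smallskip\noindent\textbf{Step 2.}
Consider the vector field
\[
X:=\frac{\nabla r}r+\psi(r)\nabla h,\qquad\psi(r):=k\,\frac{(r-R)_+}{r^2}.
\]
We claim that
\begin{equation}\label{pointwise}
\Div_\tau X-H\,X\cdot\nu\ge-\frac12\qquad\text{a.e.\ on }\Sigma .
\end{equation}
Let $p:=|\nabla r\cdot\nu|$ and $q:=\sqrt{1-p^2}=|\nabla_\Sigma r|$. By Step 1, $\Div_\tau(\nabla r/r)\ge2p^2/r^2$. Since $h$ is convex, $\Div_\tau(\psi\nabla h)\ge-|\psi'|q$. Hence
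\[
\Div_\tau X-H\,X\cdot\nu+\frac12\ge\frac{(r-2p)^2}{2r^2}-|\psi'|q-2\psi .
\]
This proves \eqref{pointwise} a.e.\ on $\{r\le R\}$. Where $r>R$ we have $|\psi'|\le k/r^2$. We also have $\frac12(r-2p)^2\ge2k(r-2p)-2k^2$. So the right-hand side is at least
\[
\frac k{r^2}\big(2R-2k-4p-q\big)\ge\frac k{r^2}\big(2R-2k-\sqrt{17}\big),
\]
which is positive by \eqref{numbers}. We integrate \eqref{pointwise} over interior subdomains exhausting $\Sigma$. As $X$ is continuous up to $\pa\Sigma$, we obtain
\begin{equation}\label{flux}
\frac{|\Sigma|}2\ge-\int_{\pa\Sigma}X\cdot\eta .
\end{equation}

\smallskip\noindent\textbf{Step 3.}
By \eqref{conormal}, on $\pa\Sigma$ we have
\[
-X\cdot\eta\ge f(d_y)+\psi(r)\sin\theta,\qquad f(a):=\frac{T\sin\theta-\lambda a}{T^2+a^2}.
\]
The Cauchy--Schwarz inequality gives $d_y\sin\theta+\lambda T\le r$, and hence
\[
\lambda d_y-T\sin\theta\le\frac{\lambda r-T}{\sin\theta}=k(r-R)\sin\theta .
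\]
Thus $-X\cdot\eta\ge0$ on all of $\pa\Sigma$. We may discard the other components in \eqref{flux}, and we get $|\Sigma|\ge2\int_\gamma f(d_y)$.

By the choice of $T$ we have $\sin\theta=2T\delta/(T^2+\delta^2)$ and $\lambda=(T^2-\delta^2)/(T^2+\delta^2)$. It follows that $f(\delta)=\delta/(T^2+\delta^2)$ and
\[
f(a)-f(\delta)=(\delta^2-a^2)\,\omega(a),\qquad\omega(a):=\frac{T^2+\delta a}{(\delta+a)(T^2+\delta^2)(T^2+a^2)} .
\]
Since $T\ge\delta$, the positive function $\omega$ is decreasing on $[0,\infty)$. Hence $f(a)\ge f(\delta)+(\delta^2-a^2)\omega(\delta)$ for all $a\ge0$. By Lemma~\ref{lem:wirt} we conclude that
\[
|\Sigma|\ge4\pi\delta f(\delta)=\frac{4\pi\delta^2}{T^2+\delta^2}=2\pi(1-\lambda).\qedhere
\]
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm1}}]
Since $|E|<\infty$, there are concentric balls $B_j$ exhausting $\mathcal M$ with $\Ha^{N-1}(E\cap\pa B_j)\to0$ and $\J(E\cap B_j)\to\J(E)$. So we may assume that $E$ is bounded.

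\smallskip\noindent\textbf{Step 1: the case $N=3$.}
Intersecting $\Co$ with a large closed ball, we may assume that it is compact. For $\lambda\le0$ the claim is Proposition~\ref{prop:relaxed} with $F=E$ and $\mu=-\lambda$. If it fails for a positive coefficient, let $\rho,\lambda,\Co,E,\Sigma$ be given by Proposition~\ref{prop:extremal}. By \eqref{extremal} and Proposition~\ref{prop:small} we must have $\lambda<7/25$.

Let $2\pi\delta_1\ge2\pi\delta_2\ge\dots$ be the lengths of the components of $\pa\Sigma$. We close $\Sigma$ with the cones of Lemma~\ref{lem:wirt}. The resulting integral cycle is the boundary of a compactly supported integer-valued $BV$ function $\zeta$. This function equals the characteristic function of $E$ outside $\Co$, and $|D\zeta|(\Co)\le\pi\sum_i\delta_i^2$. By the coarea formula, the set $F:=\{\zeta\ge1\}$ satisfies $F\setminus\Co=E$ and $P(F;\Co)\le\pi\sum_i\delta_i^2$.

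We apply Proposition~\ref{prop:relaxed} to $F$ with $\mu=1/3$. Using $|E|\ge\rho\beta(\lambda)$ and $\rho^{2/3}\ge\rho$, we get
\[
|\Sigma|+\frac\pi3\sum_i\delta_i^2\ge\rho\pi(1-\lambda)\Big(\frac{80}{27}(1-\lambda)(2+\lambda)^2\Big)^{1/3}\ge\frac{20}9\,\rho\pi(1-\lambda).
\]
The last inequality holds because $(1-\lambda)(2+\lambda)^2=4-3\lambda^2-\lambda^3>3.74>\frac{100}{27}$ for $0<\lambda\le7/25$. Together with \eqref{extremal}, this gives
\[
\frac23\,\rho\,(1-\lambda)\le\sum_i\delta_i^2\le\delta_1\sum_i\delta_i\le\delta_1\,\rho\sin\theta .
\]
Hence $\delta_1\ge\frac23\tan\frac\theta2$. Proposition~\ref{prop:large} now yields $|\Sigma|\ge2\pi(1-\lambda)$, which contradicts \eqref{extremal}.

\smallskip\noindent\textbf{Step 2: the case $N>3$.}
We combine Step 1 with the transport proof of the isoperimetric inequality. By scaling, assume that $|E|=|B^\lambda|$. For $w\in\R^{N-3}$ let $E_w\subset M\setminus\mathcal C$ be the slice of $E$, and set
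\[
v(w):=|E_w|,\qquad p(w):=P(E_w;M\setminus\mathcal C),\qquad a(w):=\Ha^2(\pa^*E_w\cap\pa\mathcal C).
\]
The wetted area of $E$ equals $\int a\,dw$.

For $z\in\R^{N-3}$ let $b(z)$ be the volume of the three-dimensional slice $\{x\in\R^3:(z,x)\in B^\lambda\}$. For $|z|\le1$ set $\tau(z):=\sqrt{1-|z|^2}$. If $b(z)>0$, then $b=\tau^3\beta(\max\{\lambda/\tau,-1\})$. By Step 1, or by Kleiner's theorem when $\lambda/\tau\le-1$, for a.e.\ $w$ and all such $z$ we have
\begin{equation}\label{slice}
\tau(z)\,p(w)-\lambda\,a(w)\ge3\,b(z)^{1/3}v(w)^{2/3}.
\end{equation}

By the theorems of Brenier and McCann \cite{Brenier,McCann}, there is a convex $1$-Lipschitz function $\phi$ on $\R^{N-3}$ whose gradient pushes $v\,dw$ forward to $b\,dz$. Moreover, $v=b(\nabla\phi)\det\nabla^2\phi$ a.e.\ on $\{v>0\}$, where $\nabla^2\phi$ is the pointwise Hessian. Let $\phi_\e$ be a mollification of $\phi$, and write the normal to $E$ as $(\nu_x,\nu_w)$. We integrate the inequality $1\ge\tau(\nabla\phi_\e)|\nu_x|+\nabla\phi_\e\cdot\nu_w$ over $\pa^*E\setminus\Co$. Since $\nu_w=0$ a.e.\ on the wetted region, slicing and the divergence theorem give
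\[
P(E;\mathcal M\setminus\Co)\ge\int\big(\tau(\nabla\phi_\e)\,p+v\,\Delta\phi_\e\big)\,dw .
\]
We let $\e\to0$ by Fatou's lemma. Then \eqref{slice} and the arithmetic-geometric mean inequality yield
\[
\J(E)\ge\int_{\{v>0\}}v\,\Big[3\Big(\frac{b(\nabla\phi)}v\Big)^{1/3}+\Delta\phi\Big]\,dw\ge N\int_{\{v>0\}}v\,\Big(\frac{b(\nabla\phi)\det\nabla^2\phi}v\Big)^{1/N}dw=N|B^\lambda| .
\]
This is \eqref{main}.
\end{proof}

\section{Appendix}

Step 2 below is the analogue for functions of Kleiner's argument \cite{Kleiner} with parallel surfaces of a convex hull. See \cite{Thom} for a general treatment of Thom forms and convex envelopes.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:ABP}}]
By monotone convergence we may assume that $\sigma$ is smooth and supported in $[0,s_0^2)$ for some $s_0<s$. Set $S:=\int_{\R^3}\sigma(|\xi|^2)\,d\xi$.

\smallskip\noindent\textbf{Step 1.}
Let $f\in C^{1,1}_{loc}(M)$ be convex, with compact sublevel sets and with $|\nabla f|>1$ outside a compact set. We claim that
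\begin{equation}\label{thom}
\int_M\sigma(|\nabla f|^2)\det\nabla^2f\ge S .
\end{equation}
Let $G=\Ric-\frac12\operatorname{Scal}\,\mathrm{Id}$ be the Einstein tensor, which is divergence free. In dimension three, $G(e,e)$ is minus the sectional curvature of $e^\perp$ for unit vectors $e$. So $G\ge0$, and the curvature tensor is $\langle \mathrm{Rm}(X,Y)Z,W\rangle=G(X\times Y,Z\times W)$.

For a smooth, not necessarily convex, function $f$ set $\xi:=\nabla f$ and $z:=|\xi|^2$. In an orthonormal frame $(\cof\nabla^2f)_{ij}=\frac12\epsilon_{iab}\epsilon_{jcd}f_{ac}f_{bd}$. The Ricci identity gives
\[
\xi_i\nabla_j(\cof\nabla^2f)_{ij}=\xi_i\,\epsilon_{iab}\,G(e_d,\xi\times e_a)f_{bd}=G\big(e_d,\xi\times(e_b\times\xi)\big)f_{bd}.
\]
Therefore
\[
\Div\big((\cof\nabla^2f)\xi\big)=3\det\nabla^2f+z\langle G,\nabla^2f\rangle-G(\xi,\nabla^2f\,\xi).
\]
Define
\[
\alpha(z):=\int_0^1\sigma(zt^2)t^2\,dt,\qquad \alpha_1(z):=\frac12\int_z^\infty\alpha,\qquad Z:=\alpha(z)(\cof\nabla^2f)\xi-\alpha_1(z)\,G\xi .
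\]
Then $3\alpha+2z\alpha'=\sigma$ and $\alpha_1-z\alpha=\frac12\int_z^\infty\sigma$, so that
\[
\Div Z=\sigma(z)\det\nabla^2f-\frac12\Big(\int_z^\infty\sigma\Big)\langle G,\nabla^2f\rangle .
\]
For $z\ge1$ we have $\alpha=\frac S{4\pi}z^{-3/2}$ and $\alpha_1=\frac S{4\pi}z^{-1/2}$. Consider a level surface of $f$ on which $z\ge1$, with normal $n=\xi/|\xi|$ and principal curvatures $k_1,k_2$. On it
\[
Z\cdot n=\frac S{4\pi}\big(k_1k_2-G(n,n)\big),
\]
and the bracket is its intrinsic curvature. If this surface is a sphere bounding a domain $D$, with outer normal $n$, the Gauss--Bonnet theorem gives
\[
\int_D\sigma(z)\det\nabla^2f=S+\frac12\int_D\Big(\int_z^\infty\sigma\Big)\langle G,\nabla^2f\rangle .
\]
Now let $f$ be as in the claim. Its high level sets are $C^1$ spheres. Approximating $f$ locally in $C^1\cap W^{2,3}$ by smooth functions, we see that the identity still holds. Its last term is nonnegative by convexity, and \eqref{thom} follows.

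\smallskip\noindent\textbf{Step 2.}
Let $U\subset M$ be a compact domain with corners and let $g\in C^2(U)$. Assume that from each point of $\pa U$ there starts a curve in $U$ whose unit initial velocity $e$ satisfies $\nabla g\cdot e\le-s_0$. We claim that
\begin{equation}\label{domain}
S\le\int_{U\cap\{\nabla^2g\ge0\}}\sigma(|\nabla g|^2)\det\nabla^2g .
\end{equation}
Let $\phi$ be the supremum of all convex $2$-Lipschitz functions on $M$ that are at most $g$ on $U$. Then $\phi$ is itself such a function, and $\phi\ge2d(\cdot,o)-C$ for a fixed point $o$. For small $\kappa>0$ set
\[
f_\kappa(x):=\min_{p\in M}\Big(\phi(p)+\frac{d(x,p)^2}{2\kappa}\Big).
\]
This function is convex, since $d^2$ is jointly convex, and it is locally semiconcave. Hence it is $C^{1,1}_{loc}$. Moreover $|\nabla f_\kappa|\le2$, and $f_\kappa\to\phi$ uniformly as $\kappa\to0$. By convexity, $|\nabla f_\kappa|>1$ outside a compact set $K$ independent of $\kappa$. So \eqref{thom} applies to $f_\kappa$. Below, $C$ denotes constants independent of $\kappa$.

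Let $x\in K$ be a point where $f_\kappa$ is twice differentiable and $|\nabla f_\kappa|<s_0$, and let $p$ be the corresponding minimum point. Let $\xi$ and $Q$ be the parallel transports of $\nabla f_\kappa(x)$ and $\nabla^2f_\kappa(x)$ to $p$. Then $x=\exp_p(\kappa\xi)$. For small $w\in T_pM$ let $w'$ be its parallel transport to $x$. Displacing the geodesic from $p$ to $x$ along the parallel field determined by $w$, we get
\[
d(\exp_pw,\exp_xw')^2\le d(p,x)^2(1+C|w|^2).
\]
Since $\phi(\exp_pw)\ge f_\kappa(\exp_xw')-\frac1{2\kappa}d(\exp_pw,\exp_xw')^2$, it follows that
\begin{equation}\label{jet}
\phi(\exp_pw)\ge\phi(p)+\xi\cdot w+\tfrac12\,(Q-C\kappa\,\mathrm{Id})(w,w)+o(|w|^2).
\end{equation}
We distinguish two cases.

\emph{Case 1: $p\in U$ and $\phi(p)=g(p)$.} Since $\phi\le g$ on $U$ and $|\xi|<s_0$, inequality \eqref{jet} and the assumption on $\pa U$ show that $p$ is an interior point. Hence $\xi=\nabla g(p)$ and $0\le Q\le\nabla^2g(p)+C\kappa\,\mathrm{Id}$. The map $p\mapsto\exp_p(\kappa\nabla g(p))$ has Jacobian $1+O(\kappa)$. So these points $x$ contribute to the integral in \eqref{thom} at most
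\[
(1+C\kappa)\int_{U\cap\{\nabla^2g\ge-C\kappa\,\mathrm{Id}\}}\sigma(|\nabla g|^2)\det(\nabla^2g+C\kappa\,\mathrm{Id}).
\]
As $\kappa\to0$ this converges to the right-hand side of \eqref{domain}.

\emph{Case 2: $p\notin U$ or $\phi(p)<g(p)$.} We claim that the least eigenvalue of $Q$ is at most $C\kappa$. Otherwise, by \eqref{jet}, for some $a>0$ the function $\psi(\exp_pw):=\phi(p)+\xi\cdot w+a|w|^2$ lies strictly below $\phi$ in a small punctured closed ball centered at $p$. If the ball is small enough, $\psi$ is convex and $2$-Lipschitz in it. For small $a'>0$, replacing $\phi$ by $\max\{\phi,\psi+a'\}$ in this ball gives a larger competitor in the definition of $\phi$. This is a contradiction.

Hence in Case 2 we have $\det\nabla^2f_\kappa\le C\kappa\big((\Delta f_\kappa)^2-|\nabla^2f_\kappa|^2\big)$. The bracket is nonnegative a.e.\ in $M$. By Bochner's formula it equals, in the sense of distributions,
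\[
\Div\big(\Delta f_\kappa\nabla f_\kappa-\nabla^2f_\kappa\nabla f_\kappa\big)+\Ric(\nabla f_\kappa,\nabla f_\kappa).
\]
We have $|\nabla f_\kappa|\le2$ and $|\nabla^2f_\kappa|\le\Delta f_\kappa$, and $\Delta f_\kappa$ is bounded in $L^1_{loc}$ uniformly in $\kappa$. Testing with a cutoff function, we see that the integral of the bracket over $K$ is at most $C$. So Case 2 contributes $O(\kappa)$ to \eqref{thom}, and \eqref{domain} follows.

\smallskip\noindent\textbf{Step 3.}
For small $\e>0$ we apply \eqref{domain} to
\[
U:=\{\exp_q(\e y\,\nu(q)):\ q\in\Sigma,\ |y|\le1\},\qquad g\big(\exp_q(\e y\,\nu(q))\big):=u(q)+\frac{\e y^2}2 .
\]
On the faces $y=\pm1$ the inner normal derivative of $g$ is $-1$. On the lateral boundary, the derivative in the unit direction corresponding to $-\eta$ is at most $-s+O(\e)$. So the assumption of Step 2 holds.

Furthermore $|\nabla g|^2=|\nabla_\Sigma u|^2+y^2+O(\e)$. The normal-normal entry of $\nabla^2g$ is $1/\e$, and its tangential block is $\nabla_\Sigma^2u+y\nabla\nu+O(\e)$. Where $\nabla^2g\ge0$, its determinant is at most the product of the determinants of these two blocks. Therefore
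\[
\det\nabla^2g\le\frac1\e\Big(\frac{\Delta_\Sigma u+yH}2+O(\e)\Big)_+^2 .
\]
The volume element on $U$ is $\e(1+O(\e))\,dy\,d\Ha^2$. Letting $\e\to0$ in \eqref{domain} proves the lemma.
\end{proof}

\end{document}
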